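\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\scr}{\mathrm{scr}}
\newcommand{\ed}{\hfill$\blacksquare$}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\title{The supercrossing index of the trefoil}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Knot, projection, supercrossing index, trisecant, quadrisecant}

\begin{document}

\begin{abstract}
The supercrossing index of a knot type is the least $m$ such that some curve of this type has at most $m$ crossings in each regular projection. For the trefoil it was known to be 6 or 7. We prove that every generic knotted curve, smooth or polygonal, has a projection with at least 7 crossings, and that this bound is sharp. We also construct a degenerate trefoil with 12 edges whose regular projections have at most 6 crossings.
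\end{abstract}

\maketitle

\section{Introduction}

\subsection{Motivation and summary}

To compute the crossing number of a knot type one chooses the best curve and the best direction of view. Adams, Lefever, Othmer, Pahk, Stier and Tripp \cite{A1} defined the \emph{supercrossing index} by choosing the best curve and the worst direction, in analogy with the superbridge index of Kuiper \cite{Kui}.

Every non-trivial knot has 4 collinear points, see Pannwitz \cite{Pan}, Morton, Mond \cite{MM} and Kuperberg \cite{Kup}. Projecting almost along their line gives the lower bound 6 for the supercrossing index of any non-trivial knot type, see \cite{A1}, Denne \cite[section~4.5]{Den} and Lamm, Eisermann \cite[section~3]{LE}. A trefoil with 6 straight edges never shows more than 7 crossings. Whether the index of the trefoil is 6 or 7 has remained open since \cite{A1}.

We show that the answer depends on whether degenerate curves are allowed. \emph{A generic closed curve with at most 6 crossings in every regular projection is unknotted}, see Theorem~\ref{thm:seven}. On the other hand, the value 6 is attained by a symmetric polygonal trefoil, see Theorem~\ref{thm:six}.

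\subsection{Basic definitions}

\begin{definition}
A \emph{knot} $K\subset\R^3$ is an oriented embedded circle that is either $C^\infty$-smooth or a polygon. A direction is \emph{regular} if the projection of $K$ along it has no singularities except transversal double \emph{crossings}, which avoid the vertices if $K$ is a polygon. Let $\scr(K)$ be the supremum of the number of crossings over all regular directions. The \emph{supercrossing index} of a knot type is the minimum of $\scr(K)$ over the knots of this type.
\ed
\end{definition}

\begin{definition}
A polygon is \emph{generic} if the coordinates of its vertices are algebraically independent over $\mathbb Q$. A smooth knot is \emph{generic} if it satisfies the transversality conditions of \cite{Dav,Wal} for projections, recalled in subsection~\ref{subs:sing}, and those of \cite{BCSS} for collinear points.
\ed
\end{definition}

Generic knots are dense in the space of smooth knots and in the space of $n$-gons. In both spaces the condition $\scr(K)\geq 7$ is open.

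\subsection{Projections of generic and degenerate knots}

\begin{theorem}
\label{thm:seven}
{\bf (a)} Every generic non-trivial knot has $\scr(K)\geq 7$. Hence this inequality holds on an open dense set of non-trivial smooth knots, and on an open dense set of non-trivial $n$-gons for each $n$.

\noindent
{\bf (b)} Every generic hexagonal trefoil has $\scr(K)=7$.
\end{theorem}

\begin{theorem}
\label{thm:six}
The closed polygon $P$ with the successive vertices
$$\begin{array}{llll}
(1,-1,-1),&(1,1,-1),&(-5,7,-1),&(-7,5,1),\\
(-1,-1,1),&(1,-1,1),&(7,-1,-5),&(5,1,-7),\\
(-1,1,-1),&(-1,1,1),&(-1,-5,7),&(1,-7,5)
\end{array}$$
is a trefoil, and $\scr(P)=6$.
\end{theorem}

\begin{corollary}
The supercrossing index of the trefoil is 7 if the minimum is taken over generic knots, and 6 if it is taken over all knots.
\end{corollary}

The second statement uses the lower bound 6 quoted above, which we do not reprove for degenerate knots. The two theorems do not depend on it. We do not know whether a smooth trefoil can have $\scr(K)=6$.

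\subsection{Scheme of proofs}

Suppose that a generic non-trivial knot has $\scr(K)\leq 6$.

The \emph{first} step, in section~\ref{sect:secants}, shows that $K$ is a trefoil and has the same spherical diagram along each of its quadrisecants.

The \emph{second} step, in section~\ref{sect:labels}, attaches 3 meridians $(x,y,z)$ of the knot group to each quadrisecant. Following families of trisecants, we find a triple that occurs an odd number of times, as do its cyclic permutations. The use of such families goes back to Pannwitz \cite{Pan}, see \cite{Den} for a survey.

The \emph{third} step, in section~\ref{sect:outer}, produces 3 projections whose outer boundaries consist of two arcs each, with the meridians $\{y,z\}$, $\{z,x\}$, $\{x,y\}$. An antipodal argument, as in the Lusternik--Schnirelmann covering theorem, shows that one space curve cannot have all three.

Theorem~\ref{thm:six} is proved independently in section~\ref{sect:example}.

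\section{Trisecants and quadrisecants of a generic knot}
\label{sect:secants}

\subsection{Singularities of projections}
\label{subs:sing}

By David \cite{Dav} and Wall \cite{Wal}, the singularities of any projection of a generic smooth knot have total codimension at most 2, and the sphere of directions is transversal to the corresponding strata. An ordinary cusp, a simple tangency and a triple point have codimension~1. A quadruple point, a triple point with two tangent strands, a cusp lying on another strand, a cubic tangency and a ramphoid cusp have codimension~2. We use the bifurcation diagrams of the first two of these codimension~2 singularities, see Fiedler, Kurlin \cite[section~4]{FK}.

\begin{definition}
\label{def:diagram}
A \emph{trisecant} (a \emph{quadrisecant}) is a set of 3 (of 4) collinear points of $K$, no two of which lie on a common edge if $K$ is a polygon. Orient their line, regard it as vertical and look at $K$ from the top. In the resulting \emph{diagram} the line projects to the \emph{centre} $O$. The 3 or 4 \emph{strands} through $O$ are ordered by height, and $O$ divides each of them into two \emph{rays}. The centre is not counted as a crossing. The unbounded face is called \emph{outer}.

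For a polygon, two of the points may lie on adjacent edges $e,f$. Their images then overlap along a segment containing $O$. Let $e$ have the shorter image, and let $e'$ be the other neighbour of $e$. We \emph{open} the overlap as follows. Turn the image of $e$ slightly about $O$, so that its common end with $e'$ moves to the side where $e'$ lies, and rejoin $e$ to $f$ by a short arc. This creates a thin loop at $O$ and is realized by a small isotopy of $K$ fixing the collinear points. Diagrams are always taken with such overlaps opened.
\ed
\end{definition}

We need the following standard properties of generic knots, see the above papers for smooth knots and \cite[section~3]{Den} for polygons.
\smallskip

\noindent$\bullet$
There are finitely many quadrisecants. Their lines avoid the vertices and contain no further points of $K$.

\noindent$\bullet$
Trisecants form a 1-manifold, which is non-compact only where two of the 3 points merge.

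\noindent$\bullet$
When a moving trisecant passes through 3 points of a quadrisecant, the fourth strand moves across the centre from one side to the other.
\smallskip

Remove from this 1-manifold the trisecants contained in quadrisecants. The remaining components are called \emph{families}. Each quadrisecant gives 8 \emph{ends} of families: we omit one of its 4 points and pass on the left or on the right of the omitted strand.

\subsection{Moves on the diagram of a trisecant}

From now until the proof of Theorem~\ref{thm:seven} we assume that \emph{$K$ is a generic non-trivial knot with $\scr(K)\leq 6$}.

\begin{definition}
Suppose that a bounded face in the diagram of a trisecant has exactly two corners, the centre $O$ and a crossing $X$. Suppose also that the side of this face which is higher at $O$ is the overpass at $X$. A \emph{central move} shrinks the face until its sides become tangent at $O$, after which their crossing reappears on the opposite side of $O$. The two strands exchange their places in the cyclic order around $O$.
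\ed
\end{definition}

\begin{lemma}
\label{lem:moves}
{\bf (a)} The diagram of a quadrisecant has no crossings.

\noindent
{\bf (b)} Along a family, the diagram changes by central moves and by Reidemeister moves away from $O$. It never has more than 3 crossings.

\noindent
{\bf (c)} Near an end at a quadrisecant, the diagram is obtained from that of the quadrisecant by pushing the omitted strand off the centre and, for a polygon, possibly deleting a curl.
\end{lemma}

\begin{proof}
Let a diagram have $m$ transversal strands through the centre and $k$ crossings. Then some nearby regular direction gives $k+\binom m2$ crossings. This is clear if there are no overlaps. For an overlap as in Definition~\ref{def:diagram}, tilt the direction out of the plane of $e,f$. These edges do not cross, but for one of the two sides of the plane $e'$ crosses $f$ instead. If there are two overlaps, the two sides can be chosen independently. Hence $k+\binom m2\leq 6$, which gives (a) and the bound in (b) at non-critical moments.

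Part (c) is clear unless the omitted point lies on one of two overlapping edges. In that case the side where $e'$ crosses $f$ gives the diagram with the strand pushed off. The other side gives this diagram without the curl formed by the thin loop.

For a smooth knot, a critical moment in a family is a cusp, tangency or triple point away from $O$, or a tangency of two strands at $O$. These give Reidemeister moves and central moves. For a generic polygon the critical moments occur one at a time and are of 4 kinds.
\smallskip

\noindent
{\bf Case i}: away from $O$, a vertex meets an edge or 3 edges meet at a point. The diagram changes by a plane isotopy, by a single move~II, or by moves~III.
\smallskip

\noindent
{\bf Case ii}: adjacent edges $e,f$ overlap along a segment not containing $O$. With $e'$ as before, a crossing of $e'$ and $f$ appears or disappears. To remove it, slide it along the overlap by moves~III and delete the resulting curl by a move~I.
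\smallskip

\noindent
{\bf Case iii}: one of the 3 points passes a vertex. Round off the angle at this vertex. The resulting convex arc slides through $O$ and meets each of the other two strands in at most one more point near $O$. So the diagram changes by at most two central moves. This also applies when an overlap through $O$ begins or ends, since the thin loop lies on the same side of $f$ as the thin triangle that it replaces.
\smallskip

\noindent
{\bf Case iv}: two edges overlapping through $O$ get images of equal length. If their other neighbours leave on opposite sides, the diagram does not change. Otherwise a crossing of these neighbours appears or disappears. It is removed as in Case~ii, with a central move taking it through $O$.
\smallskip

In each case the number of crossings is largest at the beginning or at the end, so it stays at most 3.
\end{proof}

\subsection{The diagram of a quadrisecant}

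\begin{definition}
The diagram of a quadrisecant is \emph{standard} if it has no crossings and its rays can be numbered $0,\dots,7$ counterclockwise so that the following holds. The strands, from the bottom to the top, are
$$a:1\to 5,\qquad b:3\to 7,\qquad c:4\to 0,\qquad d:6\to 2.$$
They are joined by the loops
$$L_1:0\to 3,\qquad L_2:7\to 6,\qquad L_3:2\to 1,\qquad L_4:5\to 4.$$
So $K$ runs through $L_1,b,L_2,d,L_3,a,L_4,c$. Denote by $(ij)$ the sector between adjacent rays $i,j$. The diagram has 5 faces, containing the sectors
$$\mathrm{I}:(34),(56),(70);\quad \mathrm{II}:(01),(23);\quad \mathrm{III}:(12);\quad \mathrm{IV}:(45);\quad \mathrm{V}:(67).$$
The \emph{type} of the quadrisecant is the numeral of the outer face.
\ed
\end{definition}

Diagrams with a single multiple point were studied by Adams et al.\ \cite{A2}. We need only the case of 4 strands.

\begin{lemma}
\label{lem:standard}
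The knot $K$ is a trefoil. After replacing $K$ by its mirror image if necessary, each quadrisecant has a unique orientation for which its diagram is standard.
\end{lemma}

\begin{proof}
A quadrisecant exists by \cite{Pan,MM}. By Lemma~\ref{lem:moves}a, its 4 loops form a non-crossing matching of the 8 rays. Up to rotation there are 3 such matchings:
$$\{01,23,45,67\},\qquad\{07,16,25,34\},\qquad\{03,12,45,67\}.$$
Only the last gives a single closed curve. It is preserved by the reflection $i\mapsto 3-i$. So we can number the rays, clockwise or counterclockwise, in such a way that $K$ leaves along 0 and returns along 3.

Consecutive strands in the list $3\to7$, $6\to2$, $1\to5$, $4\to0$ are joined by a loop bounding a monogon on the sphere. If two of them had adjacent heights, we could pull this loop through the centre and get a diagram with one crossing. Since $K$ is non-trivial, the heights are $2,4,1,3$ or $3,1,4,2$. Reversing the line exchanges these sequences, and we choose the first.

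Push $d$ across the rays $7,0,1$ and delete the curls $L_2,L_3$. Then push $b$ across $0,1$ and delete the curl $L_4$. Three crossings remain, so $K$ is a trefoil. The clockwise and counterclockwise numberings give mirror images. The trefoil is chiral, so the numbering has the same sense for all quadrisecants.
\end{proof}

\section{Labels in the knot group}
\label{sect:labels}

\subsection{Labels of trisecants and quadrisecants}

Set $G=\pi_1(S^3-K,\infty)$. Orient meridians so that, for a viewer above a strand, they go down on its right and up on its left. The \emph{degree} is the homomorphism $G\to\Z$ sending meridians to 1. The \emph{colour} of an arc in a diagram is its Wirtinger meridian, joined to $\infty$ by an upward vertical half-line.

\begin{definition}
Let an oriented line meet $K$ in $k=3$ or $4$ points, numbered from the top. Push the line off $K$ to the left of each strand, which gives a loop $\ell$ through $\infty$. Let $t_i\in G$ be the meridian at the $i$-th point, joined to the top along $\ell$. Let $\gamma\in G$ be the class of $\ell$ traversed upwards. The \emph{label} of the line is $(t_1,\dots,t_k;\gamma)$.
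\ed
\end{definition}

Part (b) below is a form of the face maps in the rack space of Fenn, Rourke, Sanderson \cite{FRS}.

\begin{lemma}
\label{lem:rules}
{\bf (a)} A ray of the $i$-th strand has the colour $wt_iw^{-1}$, where $w$ is the product of $t_j$ over the higher strands that have this ray on their right. If a sector lies in the outer face, then $\gamma$ is the product of $t_j$ over all strands that have this sector on their right. Both products are taken from the top down.

\noindent
{\bf (b)} Suppose that a trisecant near a quadrisecant omits its $i$-th point. If it passes on the left of the omitted strand, its label is obtained by deleting $t_i$. If it passes on the right, we also replace $t_j$ by $t_it_jt_i^{-1}$ for $j>i$, and $\gamma$ by $\gamma t_i^{-1}$.

\noindent
{\bf (c)} Reversing the line of a trisecant changes its label to
$$\gamma\,\bigl(t_3,\ t_3^{-1}t_2t_3,\ (t_2t_3)^{-1}t_1(t_2t_3);\ \gamma^{-1}t_1t_2t_3\bigr)\,\gamma^{-1},$$
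where all 4 entries are conjugated by $\gamma$.

\noindent
{\bf (d)} The label is constant along a family. If two points merge at an end of the family, then $t_1=t_2$ or $t_2=t_3$.
\end{lemma}

\begin{proof}
Consider a path that comes down along $\ell$ to the $i$-th strand. Passing this strand on the right instead of the left multiplies the path on the left by $t_i$. Applying this from the lowest strand upwards gives (a) and (b), because a vertical line through the outer face is trivial in $G$.

Reversing the line exchanges left and right. The new last entry is therefore $t_1t_2t_3\gamma^{-1}$. The meridian $t_i$ becomes $h^{-1}t_ih$, where $h=t_{i+1}\cdots t_3\gamma^{-1}$ is the downward line passing the lower strands on the right. This proves (c).

Along a family, all loops in the definition move continuously in $S^3-K$. Two merging points are consecutive on the line and lie in a small ball meeting $K$ in an unknotted arc. The complement of the arc in the ball has a cyclic group, so the two meridians are equal.
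\end{proof}

\begin{definition}
A \emph{basic triple} is a triple of meridians $e=(x,y,z)$ giving the presentation $G=\langle x,y,z\mid xy=yz=zx\rangle$. Put $\rho e=(y,z,x)$. Conjugates and cyclic permutations of a basic triple are basic.
\ed
\end{definition}

The relations are equivalent to $x=z^{-1}yz$ and $yzy=zyz$. Hence each basic triple defines an epimorphism
\begin{equation}
\label{eq:matrices}
G\to SL_2(\Z),\qquad y\mapsto\begin{pmatrix}1&1\\0&1\end{pmatrix},\quad z^{-1}\mapsto\begin{pmatrix}1&0\\1&1\end{pmatrix}.
\end{equation}
It shows that $x,y,z$ are distinct and have distinct squares.

\begin{lemma}
\label{lem:quadlabel}
Each quadrisecant has a label $(z,x,y,z;\gamma)$, where $(x,y,z)$ is a basic triple. The loops $L_1,L_2,L_3,L_4$ have the colours $y,z,z,x$. For the types I--V we have $\gamma=yz,\ z,\ z^2,\ xyz,\ zxy$, respectively.
\end{lemma}

\begin{proof}
Write the label as $(z,x,y,t;\gamma)$. The rays on the right of $d,c,b,a$ are $\{7,0,1\}$, $\{5,6,7\}$, $\{4,5,6\}$, $\{2,3,4\}$, respectively. By Lemma~\ref{lem:rules}a, equating the colours at the two ends of each loop gives
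$$zxz^{-1}=y,\quad (zx)y(zx)^{-1}=z,\quad z=ztz^{-1},\quad (xy)t(xy)^{-1}=x.$$
These are the Wirtinger relations of the diagram. They reduce to $t=z$ and $xy=yz=zx$. The values of $\gamma$ are read from the sectors $(34)$, $(01)$, $(12)$, $(45)$, $(67)$.
\end{proof}

\subsection{Counting quadrisecants modulo 2}

For a type $T$ and a basic triple $e$, let $N_T(e)\in\Z/2$ be the number of quadrisecants of type $T$ with the triple $e$.

Orient each trisecant so that $K$ visits its bottom, top and middle points in this cyclic order. This agrees with the orientation of a quadrisecant if $a$ or $d$ is omitted, and is opposite to it if $b$ or $c$ is omitted.

We compute the labels of the 8 ends by Lemma~\ref{lem:rules}b,c. The ends passing on the right of $c$ and of $b$ have two equal consecutive meridians, since $xyx^{-1}=z$ and $yzy^{-1}=x$. This property survives reversal. The other 6 ends have labels $(p,q,r;\delta)$, where $(p,q,r)$ is a basic triple. In the table below the last 5 columns express $\delta$ through $p,q,r$ for each type. A star is an element of degree~0.

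\begin{center}
\small
\begin{tabular}{c|l|l|c|c|c|c|c}
end & passes & $(p,q,r;\delta)$ & I & II & III & IV & V\\
\hline
1 & left of $d$ & $(x,y,z;\gamma)$ & $pq$ & $r$ & $r^2$ & $pqr$ & $rpq$\\
2 & right of $d$ & $(y,zyz^{-1},z;\gamma z^{-1})$ & $p$ & $1$ & $r$ & $pr$ & $pq$\\
3 & left of $a$ & $(z,x,y;\gamma)$ & $pq$ & $p$ & $p^2$ & $qrp$ & $pqr$\\
4 & right of $a$ & $(z,x,y;\gamma z^{-1})$ & $r$ & $1$ & $p$ & $pq$ & $pr$\\
5 & left of $c$ & $\gamma(z,x,y;\gamma^{-1}zyz)\gamma^{-1}$ & $r$ & $pq$ & $q$ & $*$ & $*$\\
6 & left of $b$ & $\gamma(z,z^{-1}xz,x;\gamma^{-1}zxz)\gamma^{-1}$ & $p$ & $pq$ & $q$ & $*$ & $*$
\end{tabular}
\end{center}

\begin{lemma}
\label{lem:parity}
For every basic triple $e$ we have $N_{\mathrm I}(\rho e)=N_{\mathrm I}(e)$, and $N_T(e)=0$ for $T\neq\mathrm I$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:rules}d, a family starting at one of the ends 1--6 also finishes at one of the ends 1--6 of some quadrisecant. So each label occurs an even number of times among these ends.

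The elements $pqr$, $qrp=pq\cdot p$ and $rpq=pq\cdot q$ are distinct. The element $r^2$ differs from $pq=qr$, $pr$ and $p^2$. Hence each of the values $\delta=r^2$, $qrp$, $rpq$ occurs in exactly one cell of the table. In the corresponding rows $(p,q,r)$ is a cyclic permutation of $(x,y,z)$. So $N_{\mathrm{III}}=N_{\mathrm{IV}}=N_{\mathrm V}=0$, and these 3 types contribute an even number of ends to every label.

Consider $\delta=1$. The end 2 for $e=(x,y,z)$ has the same $(p,q,r)$ as the end 4 for $\sigma e=(zyz^{-1},z,y)$. Therefore
\begin{equation}
\label{eq:sigma}
N_{\mathrm{II}}(\sigma e)=N_{\mathrm{II}}(e).
\end{equation}
Now consider $(p,q,r)=e$ and $\delta=r$. For type~I this label comes from the end 4 for $\rho e$ and from the end 5 for $e$, because conjugation by $yz$ takes $(z,x,y)$ to $(x,y,z)$. For type~II it comes from the end 1 for $e$. Therefore
\begin{equation}
\label{eq:rho}
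N_{\mathrm I}(\rho e)+N_{\mathrm I}(e)=N_{\mathrm{II}}(e).
\end{equation}
Summing over cyclic permutations gives $N_{\mathrm{II}}(e)+N_{\mathrm{II}}(\rho e)+N_{\mathrm{II}}(\rho^2e)=0$.

Suppose that $N_{\mathrm{II}}(e)=1$. By the last equation and (\ref{eq:sigma}), $N_{\mathrm{II}}$ equals 1 on one of the triples
$$\sigma\rho e=z^{-1}ez,\qquad \sigma\rho^2e=yey^{-1}.$$
Iterating, we get $N_{\mathrm{II}}(w_kew_k^{-1})=1$ for all $k\geq 0$, where $w_0=1$ and $w_{k+1}$ is $w_ky$ or $w_kz^{-1}$. A non-empty product of the two matrices in (\ref{eq:matrices}) is never scalar. So $w_j^{-1}w_k$ is not central for $j<k$, and all these triples are distinct. This is impossible, since there are finitely many quadrisecants. Hence $N_{\mathrm{II}}=0$, and (\ref{eq:rho}) completes the proof.
\end{proof}

\subsection{Meridians at extreme points}

Let a non-zero linear function $n$ attain its maximum on $K$ at a point $E$. Denote by $m(n,E)\in G$ the meridian at $E$ joined to $\infty$ in the half-space $\{n>n(E)\}$.

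Consider the diagram of a quadrisecant, or of a trisecant at a non-critical moment, and let the vector $v$ point to the viewer. If $n(v)>0$, the half-line from $E$ along $v$ lies in the above half-space. If $n(v)=0$, then $E$ projects to the boundary of the convex hull of the projection. All multiple points of the projection are interior to this hull, so the half-line can be pushed into the half-space. Thus
\begin{equation}
\label{eq:visible}
\text{if } n(v)\geq 0,\text{ then the arc through } E \text{ has the colour } m(n,E).
\end{equation}

A quadrisecant with successive points $a,b,c,d$ is \emph{alternating} if they lie on $K$ in the cyclic order $a,c,b,d$ or its reverse. Its \emph{middle arc} is the arc of $K$ between $b$ and $c$ that avoids $a,d$. All our quadrisecants are alternating, with the middle arc $L_1$.

\begin{theorem}[Budney, Conant, Scannell, Sinha {\cite[section~6]{BCSS}}]
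\label{thm:BCSS}
Let a linear function attain its maximum on a generic knot at a unique point $E$, which lies on no quadrisecant. The alternating quadrisecants whose middle arc contains $E$, counted with suitable signs $\pm1$, give the coefficient $c_2$ of the Conway polynomial.
\end{theorem}

The polygonal case follows from the smooth one by rounding the corners and perturbing. Indeed, the quadrisecants of a generic polygon persist. Any new one lies near a single edge and has the same order on its line as on the knot, so it is not alternating.

\begin{proposition}
\label{prop:odd}
There is a basic triple $e$ such that $N_{\mathrm I}(e)=N_{\mathrm I}(\rho e)=N_{\mathrm I}(\rho^2e)=1$.
\end{proposition}

\begin{proof}
By Lemma~\ref{lem:quadlabel}, the colour of $L_1$ differs from the colours of the other loops. The same holds for the view from the bottom. Indeed, turning a standard diagram over and reversing $K$ gives a standard diagram with the same loop $L_1$. A loop adjacent to the outer face has the same colour in both views.

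For a quadrisecant of type III, IV or V, the outer face is bounded by a single loop other than $L_1$. Let $u$ be its colour. By (\ref{eq:visible}), $m(n,E)=u$ whenever $n$ vanishes on the direction of the quadrisecant. Some $n$ vanishes on any two given directions, so $u$ is the same for all quadrisecants of these types.

Choose $n$ and $E$ as in Theorem~\ref{thm:BCSS}. If there is a quadrisecant of type III--V, choose $n$ vanishing on its direction, so that $m(n,E)=u$. For each quadrisecant apply (\ref{eq:visible}) to one of the two views. For types III--V we get $E\notin L_1$. For types I and II the loop $L_1$ is adjacent to the outer face, so $E\in L_1$ if and only if $y=m(n,E)$.

The trefoil has $c_2=1$. Hence the sum of $N_{\mathrm I}(e)+N_{\mathrm{II}}(e)$ over the basic triples with $y=m(n,E)$ equals 1. It remains to apply Lemma~\ref{lem:parity}.
\end{proof}

\section{Diagrams with two outer arcs}
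\label{sect:outer}

\subsection{Leaving a quadrisecant of type I}

\begin{definition}
A \emph{$\{y,z\}$-diagram} is the diagram of a trisecant, at a non-critical moment, whose outer face is bounded by a simple closed curve made of two arcs with the colours $y$ and $z$.
\ed
\end{definition}

\begin{proposition}
\label{prop:twoarcs}
If $N_{\mathrm I}(x,y,z)=1$, then $K$ has a $\{y,z\}$-diagram.
\end{proposition}

\begin{proof}
Take a quadrisecant of type~I with the triple $(x,y,z)$, and follow the family starting at its end~2. The label of this family is $(y,zyz^{-1},z;y)$. Its diagrams consist of 3 loops
$$\lambda:5\to 4,\qquad \nu:0\to 3,\qquad \mu:7\to 1,$$
where initially $\lambda=L_4$, $\nu=L_1$ and $\mu=L_2\cup d\cup L_3$. The loop $\mu$ joins the middle point of the trisecant to the bottom one. At the centre the rays $1,5$ are lowest and the rays $0,4$ are highest.

In the first diagram $S_0$ the strand $d$ crosses the rays $5,4,3$. So $\mu$ passes over $\lambda$ at two crossings $X_1,X_2$, and then over $\nu$ at $X_3$. By Lemma~\ref{lem:moves}b no crossing can be added to a diagram with 3 crossings. We list the remaining moves, describing faces by their corners.
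\smallskip

\noindent
{\bf Moves on $S_0$.} The bounded faces are the bigon $X_1X_2$ and
$$(01):OX_3,\quad (13):OX_3,\quad (34):OX_3X_2,\quad (45):OX_2X_1,\quad (57):OX_1.$$
There is no monogon or triangle away from $O$, so moves I and III are impossible. The faces $(01)$ and $(13)$ admit no central move, because $\mu$ is their lower side at $O$ and the overpass at $X_3$. Two moves remain. The central move in $(57)$ gives a diagram $S_1$, and move~II in $X_1X_2$ gives a diagram $S_2$.
\smallskip

\noindent
{\bf Moves on $S_1$.} The cyclic order of the rays is now $0,3,1,4,7,5$. The crossing $X_1$ is replaced by $X_1'$, where $\nu$ passes over $\mu$. The bounded faces are the bigon $X_1'X_3$ and
$$(03):OX_3X_1',\quad (31):OX_1',\quad (14):OX_1'X_3X_2,\quad (47):OX_2,\quad (75):OX_2.$$
Again moves I and III are impossible. The bigon $X_1'X_3$ is a clasp and admits no move~II. In the face $(47)$, the loop $\mu$ is the lower side at $O$ and the overpass at $X_2$. Two central moves remain. The one in $(31)$ leads back to $S_0$, and the one in $(75)$ gives a diagram $S_3$.
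\smallskip

So the first diagram different from $S_0,S_1$, if there is one, is $S_2$ or $S_3$. For a polygon several moves may occur at one critical moment, but $S_2$ and $S_3$ cannot be skipped in this way. Indeed, a move~II always occurs alone. The diagram $S_3$ has no monogon or triangle away from $O$, and its only central move leads back to $S_1$.

In both $S_2$ and $S_3$ the rays have their original cyclic order and $\lambda$ has no crossings. The outer face contains the sector $(70)$ and is bounded by the initial arcs of $\nu$ and $\mu$ from $O$ to $X_3$. By Lemma~\ref{lem:rules}a their colours are $y$ and $y(zyz^{-1})y^{-1}=z$. So $S_2$ and $S_3$ are $\{y,z\}$-diagrams.

Suppose that $K$ has no $\{y,z\}$-diagram. Then the family reaches its other end with the diagram $S_0$ or $S_1$. This diagram has 3 crossings, each between $\mu$ and another loop. The label has $\delta=p$, so the table leaves 4 possibilities: the ends 2 and 6 of type~I, the end 3 of type~II and the end 4 of type~III.

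At the end 6 the strand $b$ crosses the rays $4,5,6$, and at the end 3 the strand $a$ crosses $2,3,4$. In both cases Lemma~\ref{lem:moves}c gives a diagram with a curl or with fewer than 3 crossings. At the end 4 the strand $a$ crosses $6,7,0$. Here $\mu=L_1$, and the crossings with the rays $6,7$ do not involve $\mu$.

Hence the family arrives at the end 2 of another quadrisecant of type~I. Its label shows that this quadrisecant has the same triple $(x,y,z)$. All such quadrisecants are thus split into pairs, which contradicts $N_{\mathrm I}(x,y,z)=1$.
\end{proof}

\subsection{Three projections of one knot}

\begin{proposition}
\label{prop:three}
For distinct meridians $x,y,z$, the knot $K$ cannot have a $\{y,z\}$-diagram, a $\{z,x\}$-diagram and an $\{x,y\}$-diagram.
\end{proposition}

\begin{proof}
Let $v_1,v_2,v_3$ be the directions of these diagrams. Choose non-zero linear functions $n$ vanishing on $v_1,v_2$ and $n'$ vanishing on $v_1,v_3$. By (\ref{eq:visible}), the meridian at any maximum of $n$ or $-n$ belongs to $\{y,z\}\cap\{z,x\}$, so it equals $z$. Similarly, the meridian at any maximum of $n'$ or $-n'$ equals $y$. In particular, $n$ and $n'$ are not proportional.

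Take maxima of $n,n',-n,-n'$ and project them along $v_1$. We get 4 points in this cyclic order on the boundary of the convex hull of the projection, with the colours $z,y,z,y$. A simple closed plane curve visits points on the boundary of its convex hull in their cyclic order. So the colours alternate 4 times along the boundary of the outer face, although it consists of only two arcs.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:seven}]
{\bf (a)} If a generic non-trivial knot had $\scr(K)\leq 6$, then Propositions~\ref{prop:odd} and \ref{prop:twoarcs} would give the 3 diagrams excluded by Proposition~\ref{prop:three}.

\noindent
{\bf (b)} We recall why a plane hexagon has at most 7 crossings. It has 9 pairs of non-adjacent edges. If an edge crosses all 3 non-adjacent edges, then its two neighbours lie on opposite sides of its line and do not cross each other. With 8 or more crossings there would be at least 4 such edges, and hence at least 4 non-crossing pairs, a contradiction. Now apply (a).
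\end{proof}

\section{A trefoil with at most six crossings}
\label{sect:example}

\subsection{Crossings of pairs of edges}

In this section $x,y,z,p,q,r$ denote real numbers. The polygon $P$ of Theorem~\ref{thm:six} is invariant under the group of order 6 generated by
$$\tau(x,y,z)=(y,z,x),\qquad \iota(x,y,z)=(-y,-x,-z).$$
Its successive edges are $A_k,B_k,C_k,D_k$ for $k=0,1,2$. They are the images under $\tau^k$ of
$$A_0=(1,t,-1),\qquad B_0=(1-\alpha,1+\alpha,-1),$$
$$C_0=(t-6,t+6,-t),\qquad D_0=(-1-\alpha,\alpha-1,1),$$
where $|t|\leq 1$ and $0\leq\alpha\leq 6$. The involution $\iota$ exchanges $A_k$ with $A_{1-k}$, $B_k$ with $D_{-k}$, and $C_k$ with $C_{-k}$, indices being taken modulo 3.

The edges $B_k$ are disjoint and lie in the plane $x+y+z=1$. The edges $D_k$ are disjoint and lie in the plane $x+y+z=-1$. The edges $B_k$ and $D_k$ are parallel. These 9 pairs never cross in a regular projection. The other 45 pairs of non-adjacent edges form 10 orbits, represented by the rows of the table below. The orbits in rows $1,2,3,6,10$ have 3 pairs each, and the others have 6.

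\begin{lemma}
\label{lem:table}
Let $(x,y,z)$ be a regular direction with $s=x+y+z>0$. The two edges in a row of the table cross in this direction if and only if the condition in the last column holds.
\end{lemma}

\begin{center}
\footnotesize
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{r|l|l|l}
 & edges & difference of points & condition\\
\hline
1 & $A_1,A_0$ & $(t-1,-1-t',2)$ & $x/z,\ y/z\in(-1,0)$\\
2 & $B_0,D_2$ & $(-\alpha,2+\alpha+\alpha',-\alpha')$ & $x,z\in(-3s,0)$\\
3 & $B_0,D_1$ & $(2-\alpha-\alpha',\alpha,\alpha')$ & $y,z\in(0,3s)$\\
4 & $B_0,A_1$ & $(1-\alpha-t,2+\alpha,-2)$ & $s<-z<y<-4z$\\
5 & $B_0,A_2$ & $(2-\alpha,\alpha,-1-t)$ & $z<0<y<3(x+y)$\\
6 & $C_0,A_2$ & $(t-5,t+5,-t-t')$ & $5(s+|z|)<|y-x|$\\
7 & $C_0,A_0$ & $(t-7,t-t'+6,1-t)$ & $\frac{z}{x+z},\ \frac{z+s}{x+z}\in(-\frac13,0)$\\
8 & $B_1,C_0$ & $(7+\alpha-t,-7-t,1-\alpha+t)$ & $4s<x+z$,\quad $\frac{z+s}{x+z}\in(-\frac12,\frac14)$\\
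9 & $B_2,C_0$ & $(5-t,-5-\alpha-t,1+\alpha+t)$ & $2s<-y-z<2(z+s)<-4(y+z)$\\
10 & $C_0,C_2$ & $(t+t'-6,t-t'+12,-t-t'-6)$ & $3|x-z|+6s<|x+z|$
\end{tabular}
\end{center}

\begin{proof}
Two edges cross if and only if a multiple of $(x,y,z)$ is a difference of their interior points. These differences are listed in the table, with $|t|,|t'|<1$ and $0<\alpha,\alpha'<6$. In rows $1,\dots,10$ they satisfy, respectively,
$$z=2,\quad s=2,\quad s=2,\quad z=-2,\quad x+y=2,$$
$$y-x=10,\quad x+z=-6,\quad x+z=8,\quad y+z=-4,\quad x+z=-12.$$
This fixes the multiple. The parameters are then read directly from the coordinates in rows 1--3. In rows $4,5,8,9$ we have $s=1-t$, so the multiple is positive, and $\alpha$ equals $y-2$, $y$, $2-z-s$, $z+s-2$, respectively. In row~6 we have $s-z=2t$ and $s+z=-2t'$. In row~7 we have $z=1-t$ and $z+s=1-t'$. In row~10 we have $x-z=2(t+t')$ and $s=t-t'$. The bounds on the parameters, written homogeneously, are the stated conditions.
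\end{proof}

The displayed equations also show that no difference vanishes on the closed edges, so $P$ is embedded.

\subsection{The number of crossings in a given direction}

\begin{proof}[Proof of Theorem~\ref{thm:six}]
The number of crossings is locally constant on regular directions $v$ and does not change under $v\mapsto -v$. So we may assume that $s>0$ and that the coordinates of $v$ are distinct and non-zero.

Up to sign, the symmetries of $P$ act on $v$ by all permutations of its coordinates. Hence each row contributes one crossing for each ordering $(x,y,z)$ of the coordinates that satisfies its condition. In rows $1,2,3,6,10$ the condition is symmetric in two variables, and orderings that differ by their exchange are counted once.

We will use the following consequences of the table. Row~7 requires $x/z<-4$ and $z(z+s)>0$. Row~8 requires $y<-3s$. Row~9 requires $z>0$ and $y<-z$. Row~10 requires $xz>0$.
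\smallskip

\noindent
{\bf Case i}: all coordinates are positive. Only row~3 contributes, and $B_k$ passes over $D_{k+1}$ for $k=0,1,2$. Denote this crossing by $k$. Along $P$ we meet the crossings $0,2,1,0,2,1$, alternately over and under. So $P$ is a trefoil.
\smallskip

\noindent
{\bf Case ii}: the coordinates are $p,q,-r$, where $0<p<q$ and $r=p+q-s>0$. Row~2 does not contribute. The remaining possibilities form 4 groups.
\smallskip

\noindent$\bullet$
Row~5 requires $z=-r$ and gives at most 2 crossings.

\noindent$\bullet$
Row~1 requires $z=-r$ and $r>q$. Row~4 requires $z=-r$ and $s<r<y$. Here $y=p$ would imply $s>q>r$, so $y=q$ and $r<q$. These rows give at most 1 crossing together.

\noindent$\bullet$
Row~3 requires $x=-r$ and $q<3s$. Row~9 with $z=p$, $y=-r$ requires $3s<q<3s+2p$. Row~6 fails for $z=-r$ and $z=q$, since $|y-x|<3q$. For $z=p$ it requires $3s+2p<q$. This group gives at most 1 crossing.

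\noindent$\bullet$
Row~7 fails for $z=q$, since $r<2q$. It fails for $z=-r$, since $x>4r$ implies $s>r$. So $z=p$, $x=-r$, and the row requires $4s+3p<q$. In row~8 we have $y=-r$ and $4(z+s)<p+q$, so again $z=p$ and $4s+3p<q$. Row~9 with $z=q$, $y=-r$ and row~10 with $y=-r$ both require $q+3s<2p$. The two requirements are incompatible, so this group gives at most 2 crossings.
\smallskip

\noindent
The total is at most $2+1+1+2=6$.
\smallskip

\noindent
{\bf Case iii}: the coordinates are $-p,-q,r$, where $0<p<q$ and $r=p+q+s$. Rows 3 and 9 do not contribute. Again there are 4 groups.
\smallskip

\noindent$\bullet$
Row~1 requires $z=r$ and gives 1 crossing.

\noindent$\bullet$
In row~4 we have $y=r$, and the choice $z=-p$ requires $r<4p$. In row~7 we have $x=r$. The choice $z=-q$ fails there, because $s<q$ implies $r<3q$. The choice $z=-p$ requires $r>4p$. These rows give at most 2 crossings together.

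\noindent$\bullet$
In row~5 we have $y=r$, and the choice $z=-p$ requires $q<2(p+s)$. Row~6 fails for $z=r$ and $z=-q$. For $z=-p$ it requires $q>2(p+s)$. These rows give at most 2 crossings together.

\noindent$\bullet$
Row~2 requires $y=r$ and $q<3s$. Row~10 requires $y=r$ and $q+3s<2p$, which implies $3s<q$. In row~8 the choice $z=r$ fails, so $x=r$. The choice $z=-q$ would require $3s<p$ and $2q<p+3s$, which is impossible. The choice $z=-p$ requires $3s<q$ and $2p<q+3s$. These 3 rows give at most 1 crossing together.
\smallskip

\noindent
The total is at most $1+2+2+1=6$.
\smallskip

Thus $\scr(P)\leq 6$. For regular directions near $(-3,-4,9)$, rows $1,2,4,5$ give $1+1+2+2$ crossings. Hence $\scr(P)=6$.
\end{proof}

Six edges of $P$ lie in two parallel planes. When the direction passes through $s=0$, some crossings disappear at the same moment as others appear. Lemma~\ref{lem:moves}b rules out such simultaneous changes along a family of trisecants of a generic knot, so the proof of Theorem~\ref{thm:seven} does not apply to $P$.

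\end{document}
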